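\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\title{Extremal stability at the exact slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the slope of the top rational homology of the unordered configuration spaces of any even dimensional manifold, and the order of growth of the Betti numbers along it. Under a condition on cup products, we prove extremal stability at this slope, which extends a theorem of Knudsen, Miller, and Tosteson and answers their question. Without such a condition, stability can fail, even for closed simply connected manifolds.
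\end{abstract}
\maketitle

\section{Introduction}

This paper is about the top of the rational homology of configuration spaces: where it lies, how fast it grows, and whether it is stable. We write $M$ for a nonempty manifold of even dimension $d\geq2$, assumed to be the interior of a compact manifold with boundary, and $B_n(M)$ for the space of $n$-element subsets of $M$. Our starting point is the following theorem, in which $\Q^w$ is the orientation local system.

\begin{theorem}[Extremal stability {\cite[Theorem 1.2]{KMT}}]\label{thm:KMT}
For each $i\in\Z$, the number $\dim H_{(d-1)n-i}(B_n(M);\Q)$ agrees for large $n$ with a quasi-polynomial of period at most $2$ and degree less than $\dim H_{d-1}(M;\Q^w)$.
\end{theorem}

If $H_{d-1}(M;\Q^w)=0$, as for every closed simply connected manifold, this says only that the slope $d-1$ is too steep. The right slope can be read from the cup product $A_w\otimes A_w\to A$, where
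\[A_w=H_c^*(M;\C^w),\qquad A=H_c^*(M;\C).\]

\begin{definition}
For $c\geq1$, let $X_c$ be $A_w^c$ if $c$ is even and $0$ if $c$ is odd, and put
\[Z_c=\{x\in X_c\mid x^2=0\},\qquad Y_c=A^{2c-1}.\]
Let $c=c(M)$ be the least positive integer for which $Z_c\neq0$ or $Y_c\neq0$, and drop it from the notation. The \emph{extremal variety} of $M$ is
\[\Sigma=\{(x,y)\in Z\times Y^\vee\mid y(xa)=0\text{ for all }a\in A_w^{c-1}\}.\]
We write $\delta=\dim\Sigma$ and $h_i(n)=\dim H_{(d-c)n-i}(B_n(M);\Q)$ for $i\in\Z$.
\end{definition}

We have $c\leq d$, since $Z_d\neq0$, and $\delta\geq1$. If $M$ is orientable, then $\Sigma=Z\times Y^\vee$, because $A^{c-1}=0$ when $c$ is even.

\begin{theorem}[Extremal growth]\label{thm:growth}
Let $M$ be any manifold of even dimension.
\begin{enumerate}
\item The function $h_i$ is zero for $i\ll0$, and $h_i(n)=O(n^{\delta-1})$ for each $i$.
\item There are $N$ and $\epsilon>0$ with $\sum_{i\leq N}h_i(n)\geq\epsilon n^{\delta-1}$ for all large $n$.
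\item If $M$ is orientable, then $h_i(n)=\lambda_i(n)n^{\delta-1}+O(n^{\delta-2})$, where $\lambda_i(n)$ is rational and depends only on $i$ and the parity of $n$.
\end{enumerate}
In particular, the top nonzero rational homology of $B_n(M)$ is in degree $(d-c)n+O(1)$.
\end{theorem}

Our main theorem is stability at this slope. A class is called \emph{decomposable} if it is a sum of products of classes of positive degree.

\begin{theorem}[Extremal stability at the exact slope]\label{thm:stability}
Let $c=c(M)$, and suppose that each component of $M$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] It has $Z_c=0$.
\item[(b)] Its cup product $A_w\otimes A_w\to A$ vanishes in total degree $2c-1$.
\item[(c)] It is orientable, and no nonzero element of its $Z_c$ is decomposable.
\end{enumerate}
Then each $h_i(n)$ agrees for large $n$ with a quasi-polynomial of period at most $2$ and degree at most $\delta-1$. This degree is attained for some $i$. If $Y=0$, the quasi-polynomials are polynomials.
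\end{theorem}

\begin{corollary}\label{cor:cases}
The conclusion of Theorem \ref{thm:stability} holds whenever $c$ is odd. It holds for orientable $M$ if $M$ has no closed component, if $c=2$, or if $d\leq12$.

In particular, if $M$ is orientable and $H_{d-1}(M;\Q)=0$, then for every $i\in\Z$ the function $n\mapsto\dim H_{(d-2)n-i}(B_n(M);\Q)$ is eventually a quasi-polynomial, of period at most $2$ and degree less than $\dim H_{d-3}(M;\Q)+\dim Z_2$.
\end{corollary}

Theorem \ref{thm:KMT} is the case $c=1$, together with the vanishing in Theorem \ref{thm:growth}(1) when $c>1$. The last statement of the corollary answers \cite[Question 4.11]{KMT}, which is posed there for orientable manifolds.

\begin{example}
A closed simply connected $4$-manifold with second Betti number $b\geq2$ has $c=2$ and $Y=0$, and $Z$ is a quadric cone of dimension $b-1$. Its extremal Betti numbers lie along slope $2$ and are eventually polynomials, of largest degree $b-2$.
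\end{example}

\begin{example}
For $M=\mathbb{CP}^k$, we have $d-c=2\lceil k/2\rceil-2$, $\delta=1$, and $Y=0$. So each $h_i$ is eventually constant, and not all of the constants are zero. This confirms the slope and the shifted isomorphisms conjectured by Maguire \cite[\S1.4]{Maguire}; we do not address the other parts of that conjecture. It also proves Yameen's vanishing conjecture \cite[Conjecture 1]{Y2}.
\end{example}

One would like Theorem \ref{thm:stability} to hold with no hypothesis. It does not, and it fails at the smallest values of $c$ that Corollary \ref{cor:cases} allows.

\begin{theorem}[Failure of stability]\label{thm:failure}
For each even $d\geq24$, there are
\begin{enumerate}
\item a connected, non-compact, non-orientable $d$-manifold with $c=2$, and
\item a closed, simply connected $d$-manifold with $c=4$,
\end{enumerate}
for which some $h_i$ is not eventually a quasi-polynomial of any period.
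\end{theorem}

Stability in high degrees was first observed by Maguire, for $\mathbb{CP}^3$ \cite{Maguire}; see also the shifted stability of Berceanu and Yameen \cite{BY}. The closest earlier result is \cite[Theorem 4.10]{KMT}, which treats the slope $d-1-\lfloor r/2\rfloor$ for orientable $M$ with $H_{d-s}(M;\Q)=0$ for $0<s<r$, where $r\geq3$. It is recovered from Theorem \ref{thm:growth}(1) and case (a) of Theorem \ref{thm:stability}. The question on slope $d-2$ was answered in \cite{KMT} when $H_{d-2}$ or $H_{d-3}$ vanishes, and it was studied for projective spaces by Yameen \cite{Y1,Y2}. Yameen also showed that the degree bound in Theorem \ref{thm:KMT} is attained for orientable manifolds \cite{Y3}.

\subsection{Two kinds of cycles}

Here is a heuristic for the number $c$. A class in $A_w^c$ is dual to a $(d-c)$-cycle. If its self-intersection vanishes, one can hope to move $n$ particles along $n$ disjoint copies of it, which gives homology in degree $(d-c)n$. A class in $A^{2c-1}$ carries a pair of orbiting particles, as in \cite{KMT}, and this adds two particles and $2(d-c)$ to the degree. Theorem \ref{thm:growth} says that nothing does better than these two constructions. Trouble arises only when they have the same slope and interact.

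\subsection{Supports}

We use Knudsen's model \cite{Knudsen} and the operators on it that make up the transit algebra of \cite{KMT}. In that paper, finiteness comes from inequalities between the slopes of the generators. We allow generators that are too steep, and show that they act nilpotently. The extremal homology is then governed by the local cohomology of finitely generated modules supported on $\Sigma$. Bigraded local cohomology is known to behave badly \cite{CCHS}, and our counterexamples import Cutkosky's irrational volumes on abelian surfaces \cite{Cutkosky} into this setting.

\section{Algebraic background}

This section collects the commutative algebra that we need. Vector spaces are complex unless stated otherwise.

\subsection{Gradings}

Fix $m,r\geq0$, and put
\[S=\C[x_1,\dots,x_m],\qquad T=\C[y_1,\dots,y_r],\qquad R=S\otimes T.\]
We give $x_i$ bidegree $(1,0)$ and $y_j$ bidegree $(0,-1)$, and all $R$-modules are bigraded. The \emph{weight} of bidegree $(a,b)$ is $a+2b$, and a subscript $n$ denotes the part of weight $n$. The graded dual of $T$ is $T^\vee=\C[w_1,\dots,w_r]$, on which $y_j$ acts as $\partial/\partial w_j$.

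For a finitely generated $R$-module $F$, we set
\[\tau_p(F)=\Tor_p^T(F,T^\vee)=\Tor_p^R(F,\C[x,w]),\qquad \tau_F(n)=\sum_p\dim\tau_p(F)_n.\]
The first description shows that $\tau_p(F)=0$ for $p>r$. The second shows that $\tau_F(n)$ is finite, and zero for $n\ll0$. If $F$ is finitely generated over $T$, then the graded dual of $\tau_p(F)$ is $\Ext^p_T(F,T)$.

We write $\mathcal Q=\Z[s^{\pm1},(1-s^2)^{-1}]$. The coefficients of a series in $\mathcal Q$ eventually agree with a quasi-polynomial of period at most $2$.

\subsection{Modules and growth}

In what follows, an integer-valued function that is $O(n^{-1})$ is eventually zero.

\begin{lemma}\label{lem:growth}
Let $F$ be a finitely generated $R$-module of Krull dimension at most $e$.
\begin{enumerate}
\item We have $\tau_F(n)=O(n^{e-1})$.
\item If $F=R/P$ for a prime $P$ and $\dim F=e\geq1$, then there is $\epsilon>0$ with $\tau_F(n)+\tau_F(n+1)\geq\epsilon n^{e-1}$ for all large $n$.
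\item Suppose that $F$ is supported on $Z\times\C^r$, where $Z\subseteq\C^m$ is a closed cone and $\dim Z+r=e\geq1$. Then $\dim\tau_p(F)_n=O(n^{e-2})$ for $p>0$, and $\dim\tau_0(F)_n=\lambda(n)n^{e-1}+O(n^{e-2})$ with $\lambda(n)\in\Q$ of period at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we induct on $e$. By a prime filtration, we may assume that $F=R/P$. If $F=\C$, then $\tau_*(F)$ is one-dimensional, by the Poincar\'e lemma for $\C[w]$. Otherwise, some variable $z$ acts injectively on $F$, and $\dim F/zF\leq e-1$. By the long exact sequence, the kernel and cokernel of $z$ on $\tau_*(F)$ are subquotients of shifts of $\tau_*(F/zF)$. Since $z$ has weight $1$ or $-2$, we get $\tau_F(n)\leq\tau_F(n-k)+O(n^{e-2})$ with $k=1$ or $2$. Summing gives the claim.

For (2), suppose first that $P$ contains every $y_j$. Then $\tau_r(F)$ is a shift of $F$. If instead $P$ contains every $x_i$, then $\tau_{r-e}(F)$ is dual to $\Ext_T^{r-e}(F,T)$, which has Krull dimension $e$. In both cases, the claim follows from the theory of Hilbert polynomials.

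In the remaining case, the dimension of $F$ in bidegree $(a,-b)$ is given for $a,b\gg0$ by a nonzero polynomial $\chi(a,b)$ of total degree $e-2$ \cite{vdW}. Take a finite free resolution of $F$ and apply the identity $\binom{-k-1}{r-1}=(-1)^{r-1}\binom{k+r-1}{r-1}$ to each term. This gives
\[\sum_p(-1)^p\dim\tau_p(F)_{(a,b)}=(-1)^{r-1}\chi(a,-b-r)\qquad(a,b\gg0).\]
The right side has absolute value at least a fixed multiple of $n^{e-2}$ at a positive proportion of the points $a,b\geq0$ with $a+2b=n$. The claim follows.

For (3), choose $\dim Z$ linear forms $x'$ with no common zero on $Z\setminus0$. Then $F$ is finitely generated over $R'=\C[x',y]$, so it has a free $R'$-submodule whose quotient has dimension less than $e$. The functors $\tau_p$ depend only on the $T$-module structure, so (1) applies to this quotient over $R'$. Finally, $\tau_p(R')=0$ for $p>0$, and $\tau_0(R')$ has Hilbert series $(1-s)^{-\dim Z}(1-s^2)^{-r}$.
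\end{proof}

\begin{lemma}\label{lem:ss}
Let $K$ be a complex of $R$-modules that are free over $T$, with bihomogeneous differential and with each $H_q(K)$ finitely generated. There is a convergent spectral sequence of $T$-modules
\[E^2_{p,q}=\tau_p(H_q(K))\implies H_{p+q}(K\otimes_TT^\vee),\qquad 0\leq p\leq r.\]
If each $H_q(K)$ is supported on $\{x=0\}$, then the Hilbert series of each $H_i(K\otimes_TT^\vee)$ lies in $\mathcal Q$.
\end{lemma}

\begin{proof}
Tensor $K$ with a flat resolution of $T^\vee$ of length $r$. Under the last hypothesis, $H_q(K)$ is finitely generated over $T$, and hence so is the dual of each $E^2_{p,q}$. As $T$ is Noetherian, the same holds for the dual of $H_i(K\otimes_TT^\vee)$.
\end{proof}

\section{The extremal variety}

We now recall the model for $B_n(M)$ and locate its support. In order to pass to components later, we allow $c$ to be any integer with $1\leq c\leq c(M)$ in this section. If $c<c(M)$, then $Z$, $Y$, and $\Sigma$ are zero.

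\subsection{The model}

Place $V_j=(A_w^j)^\vee$ in weight $1$ and degree $d-j$, and place $W_j=(A^j)^\vee$ in weight $2$ and degree $2d-1-j$. Let $C=\Sym(V\oplus W)$ be the free graded commutative algebra. Its differential $\partial$ is the derivation that vanishes on $V$ and restricts on $W$ to the dual $W\to\Sym^2V$ of the cup product. Explicitly, if $v,v'$ are dual to basis vectors $a,a'$, then the coefficient of $vv'$ in $\partial\omega$ is $\pm\omega(aa')$, halved when $v=v'$. The sign depends only on degrees, and it is $+$ for even classes.

The next theorem is the dual of the form stated in \cite[Theorem 4.7]{KMT}. The closed orientable case goes back to F\'elix and Thomas \cite{FT}.

\begin{theorem}[\cite{Knudsen}]
The cohomology of the weight $n$ part of $C$ is isomorphic to $H^*(B_n(M);\C)$.
\end{theorem}

We assign \emph{codimension} $(d-c)n-k$ to weight $n$ and degree $k$. Thus
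\[\operatorname{codim}V_j=j-c,\qquad\operatorname{codim}W_j=j+1-2c.\]
The differential lowers codimension by one, and we index homology by codimension, so that $h_i(n)=\dim H_i(C)_n$. We also bigrade $C$ by the numbers of factors from $V$ and from $W$. The differential has bidegree $(2,-1)$.

The even generators of codimension zero are a basis $x_1,\dots,x_m$ of $X^\vee$ and a basis $w_1,\dots,w_r$ of $Y^\vee=W_{2c-1}$. So $R$ is the ring of functions on $X\times Y^\vee$, and it acts on $C$ by chain maps. Writing $\iota_u$ for the derivative with respect to a generator $u$, we have
\begin{equation}\label{eq:d}
\partial=\sum_\omega(\partial\omega)\,\iota_\omega,
\end{equation}
where $\omega$ runs over a basis of $W$.

Let $C'\subseteq C$ be the subalgebra on the generators other than the $w_j$. We give $K=C'\otimes T$ the differential \eqref{eq:d}, with $\iota_{w_j}$ read as multiplication by $y_j$. Then
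\[C=K\otimes_TT^\vee.\]

\subsection{Finiteness and support}

\begin{proposition}\label{prop:support}
Each $H_q(K)$ is a finitely generated $R$-module supported on $\Sigma$, and $H_q(K)=0$ for $q\ll0$.
\end{proposition}

\begin{proof}
Filter $K$ by the number of factors from $V_{\geq c}$. This filtration is finite in each bidegree, and
\[\gr K=C_-\otimes\Sym(V_{\geq c}\oplus W_{\geq2c})\otimes T,\qquad C_-=\Sym(V_{<c}\oplus W_{\leq2c-2}).\]
Only $C_-$ has a nonzero differential, which is obtained from $\partial$ by setting $V_{\geq c}$ to zero.

We claim that $H(C_-)$ is finite dimensional. Since $c\leq c(M)$, we have $W_j=0$ for odd $j<2c-1$, so the generators of $C_-$ that come from $W$ are exterior. Thus $H(C_-)$ is a finitely generated $\Sym(V_{<c})$-module, and it is killed by the boundaries of these generators. Modulo nilpotents, these boundaries are the coordinates of the squaring map on the even part of $A_w^{<c}$. If a nonzero element of this space had square zero, then so would its lowest homogeneous component. That is impossible in positive degree by the definition of $c(M)$. It is impossible in degree zero because $A_w^0$ is spanned by orientations of closed components. The claim follows from the Nullstellensatz.

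The generators in $V_{>c}$ and $W_{\geq2c}$ have positive codimension, and $V_c$ is either odd or spanned by the $x_i$. So $H_q(\gr K)$ is finitely generated over $R$, and it is zero for $q\ll0$. The same is true of its subquotient $\gr H_q(K)$, and hence of $H_q(K)$.

It remains to show that the equations of $\Sigma$ act nilpotently on $H_q(K)$. There are no equations unless $c$ is even. The operators $v\in V$ and $\iota_\omega$ commute in the graded sense with each other and with $\partial$. Consider a product of two of them whose codimensions are opposite and nonzero. It acts nilpotently on $H_q(K)$, because a high power of the factor of negative codimension maps $H_q(K)$ to a group that vanishes.

For $\omega\in W_{2c}$, the operator $[\partial,\omega]=\partial\omega$ is null-homotopic. It is the sum of $\frac12\omega(x^2)$ and terms in $V_jV_{2c-j}$ with $j<c$, which are nilpotent by the previous paragraph. So $\omega(x^2)$ acts nilpotently.

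For $v\in V_{c-1}$ dual to a basis vector $a$, the null-homotopic operator $[\partial,\iota_v]$ is a sum of terms $v'\iota_\omega$ with $v'\in V_j$ and $\omega\in W_{j+c-1}$. The terms with $j=c$ add up to $\pm y(xa)$. In each other term, the two factors have codimensions $j-c$ and $c-j$. So $y(xa)$ acts nilpotently as well.
\end{proof}

\subsection{Punctures}

Closed manifolds are compared with punctured ones in \cite{KMT} and \cite{Maguire}, and we need a version of this comparison. Let $M$ be closed, connected, and orientable, and let $\dot M$ be the complement of a point. Then $H_c^*(\dot M)=A^{>0}$, so $\dot M$ has the same $c$, $Z$, and $Y$ as $M$. We write $(\dot C,\dot\partial)$ for its model and $\dot H$ for the homology.

Let $t\in V_0$ be dual to the unit. Each generator $v\in V$ has a partner $\bar v\in W$, dual to the same class up to sign, with
\[\partial\bar t=t^2/2,\qquad\partial\bar v=tv+\dot\partial\bar v\quad(v\in V_{>0}).\]
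Let $D$ be the odd derivation of $\dot C$ with $D\bar v=v$ and $Dv=0$. It squares to zero and anticommutes with $\dot\partial$, as one sees on generators. It lowers weight by $1$ and raises codimension by $c-1$.

\begin{lemma}\label{lem:puncture}
With kernel and cokernel taken on $\dot H$, we have
\[H_i(C)_n\cong(\ker D)_{i,n}\oplus(\coker D)_{i+c,\,n-1}.\]
\end{lemma}

\begin{proof}
Since $t^2$ is not a zero divisor, the map $C\to\bar C=C/(\bar t,t^2)$ is a quasi-isomorphism. The connecting map of $0\to t\dot C\to\bar C\to\dot C\to0$ is $D$.
\end{proof}

\section{Stability phenomena}

This section proves the positive results. We use throughout that the model of a disjoint union is the tensor product of the models of its components.

\subsection{Growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Apply Lemma \ref{lem:ss} to $K$. Part (1) follows from Proposition \ref{prop:support} and Lemma \ref{lem:growth}(1). If $M$ is orientable, then $\Sigma=Z\times Y^\vee$, and Lemma \ref{lem:growth}(3) shows that the columns with $p>0$ contribute $O(n^{\delta-2})$. This proves (3).

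For (2), let $F=R/P$ be the coordinate ring of a component of $\Sigma$ of dimension $\delta$. Let $\tilde R\supseteq R$ be the polynomial ring on all the even operators $v$ and $\iota_\omega$. We regard $F$ as an $\tilde R$-module on which the new variables act by zero. Write $C=J\otimes\Lambda$, where $J$ is polynomial on the even generators and $\Lambda$ is exterior on the odd ones. Formula \eqref{eq:d} defines a differential on $L=\tilde R\otimes\Lambda$, and $C=L\otimes_{\tilde R}J$.

Each term of \eqref{eq:d} increases the number of odd factors from $V$ minus the number of odd factors from $W$. So $L$ has a finite filtration whose quotients are free with zero differential, and therefore
\[F\otimes^{\mathbb L}_{\tilde R}C\simeq(F\otimes_{\tilde R}L)\otimes^{\mathbb L}_{\tilde R}J.\]
Now collect the terms of \eqref{eq:d} according to their odd operators. After the new variables are set to zero, the coefficient of a single odd operator is zero or an equation of $\Sigma$, so it vanishes on $F$. The other terms are products of three odd operators. Thus $F\otimes_{\tilde R}L=F\otimes\Lambda$, with a differential acting on $\Lambda$ alone, and $F\otimes1$ is a direct summand of this complex.

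It follows that the homology of $F\otimes^{\mathbb L}_{\tilde R}C$ contains $\Tor^{\tilde R}_*(F,J)$. By the K\"unneth formula, this is a shift of $\tau_*(F)$, since each new variable contributes a one-dimensional factor. It lies in finitely many codimensions. On the other hand, a finite free resolution of $F$ shows that $F\otimes^{\mathbb L}_{\tilde R}C$ is built by extensions from finitely many shifts of $C$. Lemma \ref{lem:growth}(2) now gives $N$ and $\epsilon>0$ such that
\begin{equation}\label{eq:lower}
\sum_{|i|,|k|\leq N}h_i(n+k)\geq\epsilon n^{\delta-1}\qquad(n\gg0).
\end{equation}

To remove the shift $k$, we find a graded space $U$ with three properties: it embeds in $H(C)$; the space $H(C)$ embeds in a finite sum of shifts of $U$; and $U$ has an injective endomorphism of weight $1$ and codimension $d-c$. Given $U$, apply \eqref{eq:lower} at $n-N'$ for a large constant $N'$, bound its terms by pieces of $U$ of weight at most $n$, and move these pieces into weight $n$. This proves (2), with new constants.

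It suffices to construct $U$ for one component and tensor with the homology of the others. So let $M$ be connected, and let $p$ span $V_d$. If $A_w^0=0$, then $p$ occurs in no $\partial\omega$, and we take $U=H(C)$ with multiplication by $p$. Otherwise $M$ is closed and orientable, and we take $U=\ker D\subseteq\dot H$. Multiplication by $p$ is injective on $\dot H$ and commutes with $D$. The two embeddings exist by Lemma \ref{lem:puncture} and the inclusion $\im D\subseteq\ker D$.
\end{proof}

\subsection{Stability}

We call a space graded by codimension and weight \emph{admissible} if it vanishes in codimension $\ll0$ and its Hilbert series in each codimension lies in $\mathcal Q$. A tensor product of admissible spaces is admissible.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
The assertions about degrees follow from Theorem \ref{thm:growth}. If $Y=0$, then $C=K$, so each $H_i(C)$ is finitely generated over $S$ and its Hilbert function is eventually a polynomial. It remains to show that $H(C)$ is admissible, and for this we may assume that $M$ is connected and $c\leq c(M)$.

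In case (a), we have $\Sigma\subseteq\{x=0\}$, so Proposition \ref{prop:support} and Lemma \ref{lem:ss} apply.

In case (b), we have $\partial w_j=0$ for all $j$. Hence
\[H(K)=H(C')\otimes T,\qquad H(C)=H(C')\otimes\C[w].\]
By Proposition \ref{prop:support}, each $H_q(C')$ is finitely generated over $S$, so $H(C)$ is admissible. Note that every non-compact connected orientable manifold satisfies (b). Indeed, $A^0=0$, and a product of total degree $2c-1$ of classes of positive degree has a factor of smaller odd degree, which must vanish.

In case (c), we may therefore assume that $M$ is closed. By (a), we may also assume that $c$ is even. Case (b) applies to $\dot M$, so $\dot H=H'\otimes\C[w]$ is admissible, where $H'=H(\dot C')$. The derivation $D$ preserves $\dot C'$, and
\[(\dot H,D)=(H'\otimes T,\,D_T)\otimes_TT^\vee,\qquad D_T=D|_{H'}+\sum_j(Dw_j)\,y_j.\]
After sorting codimensions modulo $c-1$, the pair $(H'\otimes T,D_T)$ is a sum of complexes in the usual sense. Its terms are free over $T$, and by Proposition \ref{prop:support} for $\dot M$ they are finitely generated over $R$ and supported on $Z\times Y^\vee$.

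Let $x\in V_c$ be a linear form that vanishes on the decomposable classes. Then $\dot\partial\bar x=0$, so $\bar x$ acts on $H'\otimes T$, and $[D_T,\bar x]=x$. Thus $x$ kills the homology of $D_T$. By hypothesis, these linear forms have no common zero on $Z\setminus0$. So this homology is supported on $\{x=0\}$, and Lemma \ref{lem:ss} shows that $\ker D/\im D$ is admissible.

Write $f_i$, $e_i$, and $\rho_i$ for the Hilbert series in codimension $i$ of $\dot H$, $\ker D/\im D$, and $\dot H/\ker D$. Then
\[f_i=e_i+\rho_i+s^{-1}\rho_{i-c+1}.\]
All of these series vanish for $i\ll0$, and $c\geq2$, so $\rho_i\in\mathcal Q$ by induction on $i$. Hence $\ker D$ and $\coker D$ are admissible, and Lemma \ref{lem:puncture} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
If $c$ is odd, then (a) holds. We saw above that non-compact orientable components satisfy (b). If $M$ is orientable and $c=2$, then $A^1=0$, so (c) holds. If a closed orientable component has $Y_c\neq0$, then it also has cohomology in the odd degree $d-2c+1$, which forces $d\geq4c-2$. So for $d\leq12$ and $c\geq4$, such components satisfy (b).

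In the last statement, we have $c\geq2$. If $c=2$, then $\delta=\dim Z_2+\dim H_{d-3}(M;\Q)$ by Poincar\'e duality. If $c>2$, the function is eventually zero by Theorem \ref{thm:growth}(1).
\end{proof}

\begin{remark}
The coefficient $\lambda_i(n)$ can depend on the parity of $n$, a point left open in \cite[Remark 1.4]{KMT}. For the punctured torus, the model gives $\sum_nh_0(n)s^n=(1+2s)/(1-s^2)^2$. So $h_0(n)$ is $n/2+1$ for even $n$ and $n+1$ for odd $n$.
\end{remark}

\section{Instability phenomena}

This section proves Theorem \ref{thm:failure}. Both examples contain the same ring of invariants. We use the fact that an integer-valued quasi-polynomial has rational coefficients.

\subsection{An irrational ring of invariants}

The following is a form of Cutkosky's construction \cite{Cutkosky}.

\begin{lemma}\label{lem:irrational}
There are a graded domain $\Gamma=\C[x_1,\dots,x_m]/I$ of dimension $3$ and independent linear forms $\ell_1,\ell_2$, all defined over $\Q$, with the following properties. The ideal $I$ is generated by its quadrics $I_2$, and $\dim I_2\geq2$. The kernel $\mathcal I$ of
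\[\nabla=\ell_2\frac{\partial}{\partial w_1}-\ell_1\frac{\partial}{\partial w_2}\colon\Gamma[w_1,w_2]\to\Gamma[w_1,w_2]\]
satisfies $\dim\mathcal I_n=\gamma n^3+O(n^2)$ with $\gamma$ irrational. Here $x_i$ has weight $1$ and $w_j$ has weight $2$.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve over $\Q$. On $E\times E$, the two axes $F_1,F_2$ and the diagonal $F_3$ have $F_i^2=0$ and $F_iF_j=1$ for $i\neq j$. Put $L=3(F_1+F_2)$ and $H=k(F_1+F_3)$. Then $L$ is very ample and $H$ is ample. For large $k$, the ring $\Gamma=\bigoplus_aH^0(aH)$ is generated in degree one and defined by quadrics \cite{Mumford}, there are at least two of these quadrics, and $H-L$ has a nonzero section $s_0$. Choose sections $s_1,s_2$ of $L$ with finitely many common zeros, and put $\ell_j=s_0s_j$.

Solving $\nabla f=0$ over the function field, we see that an element of $\mathcal I$ of degree $a$ in $x$ and $b$ in $w$ has the form $\rho\cdot(s_1w_1+s_2w_2)^b$, where $\rho$ is a rational section of $aH-bL$. As $\rho s_1^b$ and $\rho s_2^b$ are regular, $\rho$ is regular away from finitely many points, and hence everywhere. Conversely, every regular $\rho$ gives an element of $\mathcal I$. So
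\[\dim\mathcal I_n=\sum_{a+2b=n}\dim H^0(aH-bL).\]

We have $aH-bL=nH_u$, where $u=b/n$ and $H_u=H-u(2H+L)$. The quadratic polynomial $P(u)=\frac12H_u^2$ has discriminant $(HL)^2-H^2L^2=45k^2$. So we may write $P(u)=\alpha((u-\beta)^2-\beta')$ with $\alpha,\beta,\beta'$ positive rationals and $\sqrt{\beta'}$ irrational. Its smaller root is $u_0=\beta-\sqrt{\beta'}>0$.

On an abelian surface, the ample cone is a component of the cone of classes of positive square, effective divisors are nef, and an ample divisor $N$ has $\frac12N^2$ independent sections \cite[\S1.5]{Lazarsfeld}. Thus $H_u$ is ample for $0\leq u<u_0$. It is not nef for $u>u_0$, by convexity. Also $u_0<\frac12$, since $H_{1/2}=-L/2$. The sum above is therefore a Riemann sum, and
\[\gamma=\int_0^{u_0}P(u)\,du\in\tfrac23\alpha\beta'\sqrt{\beta'}+\Q.\qedhere\]
\end{proof}

To obtain manifolds, we use a standard thickening. Let $\mathcal X$ be a finite connected complex of dimension $k$, let $\sigma\in H^1(\mathcal X;\Z/2)$, and let $d>2k$. Take a regular neighborhood of $\mathcal X$ in $\mathbb R^d$, and form the interval bundle over it classified by $\sigma$. The boundary is a closed $d$-manifold with orientation character $\sigma$. By general position, its map to $\mathcal X$ is $(d-k)$-connected.

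\subsection{A non-orientable example}

\begin{proof}[Proof of Theorem \ref{thm:failure}(1)]
Let $\Z/2$ act on $S^1\times(\mathbb{CP}^\infty)^m$ by complex conjugation on each factor. It acts by $-1$ on the generators of the rational cohomology ring $\Lambda(a)\otimes\Q[e_1,\dots,e_m]$. Let $\mathcal X_0$ be the homotopy orbit space, with its sign character $\sigma$. Its untwisted rational cohomology is spanned by the monomials of even length, and its $\sigma$-twisted cohomology by those of odd length. We regard the $x_i$ as dual to the $e_i$.

Choose integral classes that form bases of
\[a\cdot(\ker\ell_1\cap\ker\ell_2)\subseteq H^3(\mathcal X_0;\Q)\quad\text{and}\quad I_2^\perp\subseteq\Sym^2\langle e_i\rangle=H^4(\mathcal X_0;\Q).\]
Let $\mathcal X_1$ be the homotopy fiber of the resulting map to a product of Eilenberg--MacLane spaces. By the Serre spectral sequence, the twisted cohomology of $\mathcal X_1$ through degree $2$ is spanned by $a$ and the $e_i$, which remain independent. Its untwisted cohomology vanishes in degrees $1$ and $2$. In degree $3$ it is the quotient of $H^3(\mathcal X_0;\Q)$ by the first subspace, and in degree $4$ it contains the quotient by the second.

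Thicken a finite $5$-skeleton of $\mathcal X_1$, and let $M$ be the complement of a point in the result. The puncture removes $A^0$, and it adds one class to $A_w^1$, all of whose products vanish. So $c(M)=2$. The generators of $C$ of negative codimension are two elements $\xi,\xi'\in V_1$, dual to $a$ and to the new class. Those of codimension zero are the $x_i$ and a basis $w_1,w_2$ of $W_3$, which we may choose so that
\[\partial w_1=\xi\ell_2,\qquad\partial w_2=-\xi\ell_1.\]
Moreover, $\partial W_4$ is $I_2$ modulo $V_1V_3$.

The lowest codimension is $-2$, where $C$ is $\xi\xi'\C[x,w]$. The boundaries in it come from $\xi'\C[x,w]$ and $\xi\xi'W_4\C[x,w]$. Hence $H_{-2}(C)=\xi\xi'\cdot\coker\nabla$, and
\[h_{-2}(n)=\dim\Gamma[w]_{n-2}-\dim\Gamma[w]_{n-1}+\dim\mathcal I_{n-1}.\]
The first two terms are eventually quasi-polynomials. The third is not, by Lemma \ref{lem:irrational}.
\end{proof}

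\subsection{A simply connected example}

We identify quadrics with symmetric bilinear forms. Let $Q$ be the space of $m\times m$ matrices $\phi$ with $\sum\phi_{ik}x_ix_k\in I$, so that $Q$ is the sum of $I_2$ and the alternating matrices.

Choose independent $\phi,\phi'\in I_2$. For general $p$, the linear form
\[\phi(p,p)\phi'(x,p)-\phi'(p,p)\phi(x,p)\]
is nonzero, as it is a nonzero multiple of the differential of $\phi'/\phi$ at $p$. It is then nonzero in $\Gamma$. So, after a general rational change of coordinates, each coordinate vector $p_i$ has the following property.
\begin{equation}\label{eq:general}
\text{The functionals }\phi(p_i,p_i)\text{ and }\phi(x,p_i)\text{ on }I_2\text{ are independent over }\operatorname{Frac}\Gamma.
\end{equation}

Take generators $a_i$ of degree $2$ and $e_k$ of degree $4$, for $1\leq i,k\leq m$, and $b_1,b_2$ of degree $7$. Form the graded commutative $\Q$-algebra with basis
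\[1,\quad a_i,\quad a_i^2,\quad e_k,\quad a_ie_k,\quad a_i^2e_k,\quad e_ke_l,\quad b_j,\quad e_kb_j,\]
in which all other monomials vanish. Divide by $Q^\perp\subseteq\langle a_i^2e_k\rangle$, and by the kernel of the functional on $\langle e_kb_j\rangle$ that sends $e_kb_j$ to the coefficient of $x_k$ in $\ell_j$. Both subspaces lie in the socle, so they are ideals.

By rational homotopy theory \cite{FHT}, the quotient is the rational cohomology ring of a simply connected finite complex of dimension $11$. Let $M$ be its thickening, with $d\geq24$. Then $M$ is closed and simply connected, and it has this cohomology ring through degree $11$. No nonzero class of degree $2$ has square zero, and the lowest odd degree is $7$. So $c(M)=4$.

Let $u_i,x_i,z_k,v_{ik},\xi_j\in V$ be dual to $a_i,a_i^2,e_k,a_ie_k,b_j$, and put $w_j=\bar\xi_j$. The generators of $\dot C$ in $W_{\leq11}$ have the following boundaries, where $\phi\in Q$:
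\begin{gather*}
\dot\partial\bar u_i=\dot\partial\bar z_k=\dot\partial w_j=0,\qquad\dot\partial\bar x_i=u_i^2/2,\qquad\dot\partial\bar v_{ik}=u_iz_k,\\
\dot\partial\omega_\phi=\sum_{i,k}\phi_{ik}(x_iz_k+u_iv_{ik}),\qquad\dot\partial\omega_{kl}=z_kz_l,\\
\dot\partial\omega_\psi=\psi:=\ell_1(z)\xi_1+\ell_2(z)\xi_2.
\end{gather*}

The $u_i^2$ form a regular sequence, so $\dot C\to G=\dot C/(\bar x_i,u_i^2)$ is a quasi-isomorphism. The generators of $G$ of negative codimension are the $u_i$, $\bar u_i$, $\bar z_k$, and $\bar v_{ik}$, and each has square zero. Their product $\eta$ is a cycle. Its codimension $q$ is the lowest that occurs in $G$, and $G_q=\eta\,\C[x,z,w]$.

Let $\mathfrak a\subseteq\C[x,z,w]$ be the ideal generated by the $z_kz_l$ and by $\sum\phi_{ik}x_iz_k$ for $\phi\in Q$. Let $\pi$ be the projection of $G$, along the monomial basis, onto $\eta\,\C[x,z,w]\{1,\xi_1,\xi_2\}$.

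\begin{lemma}\label{lem:boundaries}
The image under $\pi$ of the boundaries of $G$ is
\[\eta\cdot\big(\mathfrak a+\mathfrak a\xi_1+\mathfrak a\xi_2+\C[x,z,w]\psi\big),\]
and every element of this space is a boundary.
\end{lemma}

\begin{proof}
The boundary of a monomial is a sum of terms, in each of which a generator $\omega$ is replaced by a quadratic monomial. Suppose that $\pi$ does not kill such a term. Then $\omega\neq\bar v_{ik}$, since $\bar v_{ik}$ must divide the term. The quadratic monomial involves only $u$, $x$, $z$, and at most one $\xi$, so $\omega\in W_{\leq11}$. Thus $\omega$ is $\omega_\phi$, $\omega_{kl}$, or $\omega_\psi$, and the original monomial is $\eta\omega\mu$, where $\mu$ is a monomial in $x,z,w,\xi$. Its boundary is $\pm\eta(\dot\partial\omega)\mu$, and $u_i\eta=0$. Both claims follow.
\end{proof}

Since $I$ is generated by quadrics, sending $z_k$ to the element $x_k$ of the irrelevant ideal $\Gamma_+$ gives
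\[\dot H_q\cong\C[x,z,w]/\mathfrak a\cong(\C[x]\oplus\Gamma_+)[w].\]

Next we compute $D$. The algebra $\bar C/(\bar x_i,u_i^2+2tx_i)$ is free over $\C[t]/t^2$, and its reduction modulo $t$ is $G$. By naturality, its connecting map is $D$. In this algebra, $u_i\eta=-2tx_i\,\eta/u_i$. Computing $\partial\eta$ and dividing by $t$, we find that $D[\eta]=[\theta]$, where
\[\theta=\sum_k\pm z_k\,\frac{\eta}{\bar z_k}+\sum_{i,k}\pm(u_iv_{ik}-2x_iz_k)\,\frac{\eta}{u_i\bar v_{ik}}.\]
Here a fraction means that the indicated factors are omitted. Since $D$ is a derivation, for $f\in\C[x,z,w]$ we have
\begin{equation}\label{eq:D}
D[\eta f]=[\theta f]\pm\Big[\eta\sum_j\xi_j\frac{\partial f}{\partial w_j}\Big],\qquad\text{and}\qquad\pi(\theta f)=0.
\end{equation}

\begin{lemma}\label{lem:theta}
There is a homogeneous $g\in\C[x]\setminus I$ with $gz_1[\theta]=0$.
\end{lemma}

\begin{proof}
The annihilator of $z_1[\theta]$ in $\C[x]$ is homogeneous, so it suffices to show that this class vanishes after localizing at $I$. Let $\mathcal O=\C[x]_I$, in which every $x_i$ is a unit. The localization of $G$ maps by a quasi-isomorphism to its quotient $G_1$ by $(\omega_{11},z_1^2)$. Multiplication by $z_1$ on $G_1$ factors through $G_1/(z_1)$, so it suffices to show that $\theta$ is a boundary there.

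For $k\geq2$, the alternating matrix with entries $\pm1$ in positions $(1,k)$ and $(k,1)$ gives a generator of $G_1/(z_1)$ with boundary
\[x_1z_k+u_1v_{1k}-u_kv_{k1}.\]
These boundaries can replace the $z_k$ as polynomial generators. Dividing by these generators and their boundaries therefore gives a quasi-isomorphism $G_1/(z_1)\to G_2$.

In $G_2$, each $z_k$ is an $\mathcal O$-linear combination of the products $u_jv_{jl}$. So the first sum in $\theta$ vanishes. Fix $i$ and $k$, and put $\mu=\eta/(u_i\bar v_{ik})$. Then $u_j\mu=0$ for $j\neq i$, so the $(i,k)$ term of the second sum is a combination of the elements $u_iv_{il}\mu$. Also, $\mu$ is a cycle, since each $\dot\partial\bar v_{jl}$ now lies in the square of the ideal $(u_1,\dots,u_m)$, which kills every monomial containing $m-1$ of the $u_j$.

If $\phi\in Q\otimes\mathcal O$ satisfies $\sum_jx_j\phi_{jl}=0$ for all $l\geq2$, then in $G_2$ we have
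\[\dot\partial(\omega_\phi\mu)=\sum_l\phi_{il}\,u_iv_{il}\,\mu.\]
So it is enough to prove that the following map is surjective:
\[Q\otimes\mathcal O\to\mathcal O^{m-1}\oplus\mathcal O^m,\qquad\phi\mapsto\Big(\big(\textstyle\sum_jx_j\phi_{jl}\big)_{l\geq2},\ (\phi_{il})_l\Big).\]

By Nakayama's lemma, we may check this over the residue field $\operatorname{Frac}\Gamma$. There the vectors $x$ and $p_i$ are independent, and $\phi(x,x)=0$ for all $\phi\in Q$. We must realize every pair of covectors $(\alpha,\beta)$ with $\alpha(x)=0$ as $(\phi(x,-),\phi(p_i,-))$. The alternating forms realize all such pairs for which $\beta(p_i)$ and $\alpha(p_i)+\beta(x)$ vanish. For symmetric $\phi$, these two quantities are $\phi(p_i,p_i)$ and $2\phi(x,p_i)$, and by \eqref{eq:general} they can be prescribed arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(2)]
Let $\mathcal K\subseteq(\C[x]\oplus\Gamma_+)[w]$ be the kernel of $D$ on $\dot H_q$, and put $\mathcal K_+=\mathcal K\cap\Gamma_+[w]$.

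Suppose that $f=f_0+f_1\in\mathcal K$, with $f_0\in\C[x,w]$ and $f_1\in\Gamma_+[w]$. By \eqref{eq:D} and Lemma \ref{lem:boundaries}, the element $\sum_j\xi_j\,\partial f/\partial w_j$ lies in $\Gamma[w]\cdot(\ell_1\xi_1+\ell_2\xi_2)$, inside the $\Gamma_+$ summand. Hence $f_0\in\C[x]$ and $\nabla f_1=0$. So $\mathcal K_+\subseteq\mathcal I$. Since $D$ is $\C[x]$-linear, $\mathcal K/\mathcal K_+$ is a shift of a homogeneous ideal of $\C[x]$, and its Hilbert function is eventually a polynomial.

Conversely, let $f\in\mathcal I$. The element $gx_1\ell_1f\in\Gamma_+[w]$ is represented by a multiple of $gz_1$, so it kills $[\theta]$ by Lemma \ref{lem:theta}. Since $\nabla f=0$, we also have
\[\ell_1\sum_j\xi_j\frac{\partial f}{\partial w_j}=\frac{\partial f}{\partial w_1}\,(\ell_1\xi_1+\ell_2\xi_2).\]
By \eqref{eq:D} and Lemma \ref{lem:boundaries}, it follows that $gx_1\ell_1f\in\mathcal K_+$. Thus
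\[gx_1\ell_1\mathcal I\subseteq\mathcal K_+\subseteq\mathcal I.\]
As $\Gamma$ is a domain, $\dim(\mathcal K_+)_n=\gamma n^3+O(n^2)$. So $\dim\mathcal K_n$ is not eventually a quasi-polynomial.

Finally, $\dot H_{q-1}=0$, so Lemma \ref{lem:puncture} gives
\[h_{q-1}(n)=\dim(\dot H_{q+3})_{n-1}-\dim(\dot H_q)_n+\dim\mathcal K_n,\]
where $\mathcal K$ carries the weight grading of $\dot H_q$. The first two terms are eventually quasi-polynomials, by Theorem \ref{thm:stability} for $\dot M$. Hence $h_{q-1}$ is not.
\end{proof}

\subsection{Loose ends}

We do not claim that the conditions of Theorem \ref{thm:stability} are necessary for an individual manifold, and we give no bound on the point at which the quasi-polynomials take over. Corollary \ref{cor:cases} and Theorem \ref{thm:failure} also leave a gap in the dimension.

\begin{question}
Does extremal stability at the exact slope hold for closed orientable manifolds with $14\leq d\leq22$? Does it hold for all smooth complex projective varieties?
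\end{question}

\subsection{The odd dimensional case}

For odd $d$, the total rational homology of the spaces $B_n(M)$ is $\Sym(H_*(M;\Q))$ \cite{BCT}. The exact slope is then the largest even $j$ with $H_j(M;\Q)\neq0$, and the Betti numbers along it are eventually polynomials. So the failure described here is confined to even dimensions.

\end{document}
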